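\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=0.95in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Jacobian detects the failure of finite-coefficient Gersten injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=V\llbracket x,y\rrbracket/(3+x^2-y^3)$, where $V$ is a complete
discrete valuation ring of characteristic zero with uniformizer $3$.
Feld proved that $K_2(A;\mathbf Z/3)$ does not inject into
$K_2(\Frac(A);\mathbf Z/3)$. We give an elementary proof, with the symbol
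$\{8-y,\,1-(x+3)y^2\}$ as kernel class. Two Steinberg relations make this
symbol divisible by $3$ over the fraction field, and a $2\times2$ Jacobian
shows that it is not divisible by $3$ over $A$. The same computation yields
a counterexample in degree two for every odd prime.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

All rings are commutative, and $K_2$ is written additively. For a ring $R$
and a prime $p$, the group $K_2(R;\mathbf Z/p):=\pi_2(K(R)\wedge\mathbf S/p)$
sits in the natural exact sequence
\begin{equation}\label{eq:coefficients}
 0\longrightarrow K_2(R)/p\longrightarrow K_2(R;\mathbf Z/p)
 \longrightarrow K_1(R)[p]\longrightarrow0 .
\end{equation}
This is the only property of finite coefficients that we need.

The purpose of this note is to give a short proof of the following theorem.

\begin{theorem}[{Feld \cite[Thm.~1.1]{Feld}}]\label{thm:main}
Let $V$ be any complete discrete valuation ring of mixed characteristic
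$(0,3)$ with maximal ideal $3V$, and write $k:=V/3V$. The ring
\[
 A:=V\llbracket x,y\rrbracket/(3+x^2-y^3)
\]
is a complete ramified regular local domain of dimension two. If $F$ denotes
its fraction field, then the restriction map
\[
 K_2(A;\mathbf Z/3)\longrightarrow K_2(F;\mathbf Z/3)
\]
kills a nonzero class $a$. In addition $K_1(A)[3]=K_1(F)[3]=0$, and the map
$K_2(A)/3\to K_2(F)/3$ is not injective.
\end{theorem}

Ramification is essential here: Gersten's conjecture is known for regular
local rings containing a field \cite{Quillen,Panin} and, with finite
coefficients, for unramified regular local rings \cite[Cor.~5.7]{Skalit}.
The coefficients are essential too, since $K_2(A)\to K_2(F)$ is injective by
a theorem of van der Kallen \cite{vdK76}. Since Feld's paper, two preprints
of OpenAI have given integral counterexamples in degrees five and three
\cite{OpenAI5,OpenAI3}; they concern other rings, of residue
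characteristic $5$.

The closest earlier work consists of the two arguments in \cite{Feld}. Both
pass to the singular surface $B$ obtained by adjoining a cube root of unity
to $A$, and both rely on a computation of its divisor class group. The main
one then detects a Bott product by means of the motivic filtration and the
Beilinson--Lichtenbaum theorem. The shorter one, sketched in the footnote to
\cite[Rem.~5.3]{Feld}, lifts $3\{-(1+x)/2,\,y\}$ to $K_2(A)$ by
localization, and replaces the motivic filtration by Suslin's theorem on
torsion in $K_2$ of a field \cite[Thm.~III.6.8]{Weibel}.

Our proof needs no cyclotomic extension, class group, localization sequence,
motivic cohomology or theorem on torsion in $K_2$. Apart from
\eqref{eq:coefficients}, its only $K$-theoretic inputs are the definition of
$K_2$, the basic relations between symbols, and $K_1$ of a local ring. The
class $a$ comes from the symbol $\{u,w\}$ of the units $u=8-y$ and
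$w=1-(x+3)y^2$. In $A$ one has
\[
 u+y=2^3,\qquad u+yw=(-1-x)^3 ,
\]
so $\{u,y\}$ and $\{u,yw\}$, and hence $\{u,w\}$, are divisible by $3$ in
$K_2(F)$. On the other hand, both partial derivatives of $3+x^2-y^3$ vanish
in the quotient $k[y]/(y^3)$ of $A$. The logarithmic Jacobian is therefore a
homomorphism $K_2(A)\to k[y]/(y^3)$, and it sends $\{u,w\}$ to $y^2\ne0$.

We obtained $\{u,w\}$ from the class in Feld's footnote, by the familiar
passage from Dennis--Stein symbols \cite{DennisStein} to Steinberg symbols;
Corollary~\ref{cor:divisibility} records the relation. The Jacobian map is
classical as well. To our knowledge, what is new is the observation that it
detects this class, so that nonvanishing can be checked on an Artinian
quotient of the special fibre. The theorem is proved in
Sections~\ref{sec:detection}--\ref{sec:class}, and
Section~\ref{sec:variants} contains two complements.

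\section{Differential detection of Steinberg symbols}\label{sec:detection}

Let $E(R)$ be the stable elementary group of a ring $R$. The group $K_2(R)$
is the kernel of the universal central extension $\St(R)\to E(R)$
\cite[Thm.~5.10]{Milnor}, and agrees with Quillen's $K_2$
\cite[IV.1.7.1]{Weibel}. For $u,w\in R^\times$, the symbol
$\{u,w\}\in K_2(R)$ is by definition the commutator of arbitrary lifts to
$\St(R)$ of the commuting matrices
\begin{equation}\label{eq:diagonal}
 \diag(u,u^{-1},1),\qquad \diag(w,1,w^{-1}).
\end{equation}
It is natural in $R$ and bimultiplicative, and $\{u,1-u\}=0$ whenever $u$
and $1-u$ are units \cite[Lems.~8.2 and~9.8]{Milnor}.

The next lemma is a form of the map $d\log\colon K_2(R)\to\Omega^2_R$, known
from the work of Gersten and from the Dennis trace (see \cite{Gersten} and
\cite[Ch.~8]{Loday}). The use of differentials to study $K_2$ of rings with
nilpotents goes back at least to van der Kallen \cite{vdK71}. We include a
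proof by the usual trace cocycle; it requires no hypothesis on the residue
field.

\begin{lemma}\label{lem:jacobian}
Let $S$ be an $R$-algebra and let $D_1,D_2\colon R\to S$ be derivations.
There is a group homomorphism $J\colon K_2(R)\to(S,+)$ such that
\[
 J\{u,w\}=\frac{D_1u\,D_2w-D_1w\,D_2u}{uw}
 \qquad\text{for all }u,w\in R^\times .
\]
\end{lemma}

\begin{proof}
Apply $D_1$ and $D_2$ to matrices entry by entry. For $g\in E(R)$ the
matrices $D_ig$ have finitely many nonzero entries, so we may set
\[
 \omega(g,h):=\tr\bigl(g^{-1}(D_1g)(D_2h)h^{-1}\bigr)\in S,
 \qquad g,h\in E(R).
\]
The Leibniz rule and the invariance of the trace under conjugation give
\[
 \omega(gh,l)-\omega(h,l)
 =\tr\bigl(g^{-1}(D_1g)\,h\,(D_2l)\,l^{-1}h^{-1}\bigr)
 =\omega(g,hl)-\omega(g,h).
\]
Thus $\omega$ is a $2$-cocycle, and the product
$(s,g)(t,h):=(s+t+\omega(g,h),gh)$ makes $S\times E(R)$ a central extension
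of $E(R)$ by $S$. By universality, $\St(R)$ maps to this extension over
$E(R)$. Let $J$ be the induced map on kernels.

If $g$ and $h$ commute, the commutator of their lifts to $S\times E(R)$ is
$\omega(g,h)-\omega(h,g)\in S$. When $g,h$ are the matrices
\eqref{eq:diagonal}, only the first diagonal entry contributes to either
trace, so $\omega(g,h)=D_1u\,D_2w/(uw)$ and $\omega(h,g)=D_1w\,D_2u/(uw)$.
\end{proof}

\section{The ring \texorpdfstring{$A$}{A} and its derivations}\label{sec:ring}

Put $f:=3+x^2-y^3$ and
\[
 S:=V\llbracket x,y\rrbracket/(3,x,y^3)=k[y]/(y^3).
\]
The three series $f$, $\partial f/\partial x=2x$ and
$\partial f/\partial y=-3y^2$ vanish in $S$. Hence $S$ is a quotient of $A$,
and by the Leibniz rule $\partial/\partial x$ and $\partial/\partial y$,
followed by the projection to $S$, kill the ideal $(f)$. They therefore
induce derivations
\begin{equation}\label{eq:derivations}
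 D_1,D_2\colon A\longrightarrow S,
 \qquad D_1x=D_2y=1,\quad D_1y=D_2x=0 .
\end{equation}

\begin{proposition}\label{prop:ring}
The ring $A$ is a complete ramified regular local domain of dimension two,
with regular system of parameters $x,y$. Moreover $K_1(A)[3]=K_1(F)[3]=0$.
\end{proposition}

\begin{proof}
The elements $f,x,y$ generate the maximal ideal $(3,x,y)$ of the
three-dimensional complete regular local ring $V\llbracket x,y\rrbracket$.
So $A$ is a complete regular local ring with regular system of parameters
$x,y$; in particular it is a normal domain
\cite[Thms.~14.2, 14.3 and~19.4]{Matsumura}. It is ramified because
$3=y^3-x^2$ lies in the square of its maximal ideal.

As $A$ and $F$ are local, $K_1(A)=A^\times$ and $K_1(F)=F^\times$
\cite[Lem.~III.1.4]{Weibel}. Suppose that $\zeta\in F^\times$ has order
three. Then $\zeta\in A$ by normality, and $(2\zeta+1)^2=-3$. But $A/xA$ is a
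discrete valuation ring with uniformizer $y$, in which $-3=-y^3$ has odd
valuation. This is a contradiction.
\end{proof}

\section{An explicit symbol in the generic kernel}\label{sec:class}

\begin{lemma}\label{lem:steinberg}
If nonzero elements $\alpha,\beta,\gamma$ of a field $L$ satisfy
$\alpha+\beta=\gamma^n$ for some $n\ge1$, then
\[
 \{\alpha,\beta\}=n\bigl(\{\gamma,\beta\}+\{\alpha\gamma^{-n},\gamma\}\bigr)
 \in nK_2(L).
\]
\end{lemma}

\begin{proof}
Expand the Steinberg relation $\{\alpha\gamma^{-n},\beta\gamma^{-n}\}=0$.
\end{proof}

The elements $u:=8-y$ and $w:=1-(x+3)y^2$ are units of $A$. Set
\[
 c:=\{u,w\}\in K_2(A).
\]

\begin{proposition}\label{prop:class}
One has $c|_F\in3K_2(F)$ and $c\notin3K_2(A)$.
\end{proposition}

\begin{proof}
In $A$ we have $(1+x)^3+8=(x+3)(x^2+3)=(x+3)y^3$. Therefore
\begin{equation}\label{eq:cubes}
 u+y=2^3,\qquad u+yw=8-(x+3)y^3=(-1-x)^3 .
\end{equation}
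The elements $u,w,y,2$ and $1+x$ are nonzero in $F$, so
Lemma~\ref{lem:steinberg} gives $c|_F=\{u,yw\}-\{u,y\}\in3K_2(F)$.

Let $J\colon K_2(A)\to S$ be the homomorphism that Lemma~\ref{lem:jacobian}
attaches to the derivations \eqref{eq:derivations}. Since $D_1u=0$,
$D_2u=-1$ and $D_1w=-y^2$, we get
\[
 J(c)=-\frac{y^2}{uw}\ne0\qquad\text{in }S=k[y]/(y^3).
\]
As $3S=0$, the map $J$ vanishes on $3K_2(A)$. Hence $c\notin3K_2(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about the ring $A$ and about $K_1$ are
Proposition~\ref{prop:ring}. By Proposition~\ref{prop:class}, the class of
$c$ is a nonzero element of the kernel of $K_2(A)/3\to K_2(F)/3$. By the
exactness and naturality of \eqref{eq:coefficients}, its image
$a\in K_2(A;\mathbf Z/3)$ is nonzero and restricts to zero over $F$.
\end{proof}

\section{The integral class and other odd primes}\label{sec:variants}

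We first compare $c$ with the symbol in Feld's footnote. This also recovers
the divisibility statement \cite[Cor.~5.1]{Feld} for our class, without
van der Kallen's injectivity theorem.

\begin{corollary}\label{cor:divisibility}
Let $g:=-(1+x)/2$. There is $e\in K_2(A)$ such that $d:=\{g,y\}+e|_F$
satisfies $c|_F=3d$. The element $d$ does not come from $K_2(A)$.
\end{corollary}

\begin{proof}
Apply the formula of Lemma~\ref{lem:steinberg} to the two identities
\eqref{eq:cubes} and subtract. This gives $c|_F=3d$, where $d$ is the sum of
$\{2g,y\}-\{2,y\}=\{g,y\}$ and of symbols of units of $A$. The tame symbol at
the prime $yA$ vanishes on the image of $K_2(A)$ \cite[V.6.6]{Weibel}, and
its value on $d$ is the residue class of $g^{\pm1}$. This class is not $1$:
in the discrete valuation ring $A/yA$, with uniformizer $x$, one has
$2(1-g)=x+3=x-x^2\ne0$.
\end{proof}

Nothing in the method is special to the prime $3$.

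\begin{proposition}\label{prop:odd}
Let $p$ be an odd prime and $W$ a complete discrete valuation ring of
characteristic zero with uniformizer $p$. Put
\[
 \Phi(x):=\frac{(1+x)^p-1}{x},\qquad
 A':=W\llbracket x,y\rrbracket/(\Phi(x)-y^p).
\]
Then $A'$ is a complete ramified regular local domain of dimension two, and
$\{1-y,\,1+xy^{p-1}\}$ defines a nonzero element of the kernel of
$K_2(A';\mathbf Z/p)\to K_2(\Frac(A');\mathbf Z/p)$.
\end{proposition}

\begin{proof}
Since $p$ is odd, it divides $\binom p2$, so
$\Phi(x)-y^p=p+\binom p2x+\dots+x^{p-1}-y^p$ is congruent to $p$ modulo
$(p,x,y)^2$. The assertions about $A'$ follow as in
Proposition~\ref{prop:ring}.

Put $u:=1-y$ and $w:=1+xy^{p-1}$. Then $u+y=1$ and
$u+yw=1+x\Phi(x)=(1+x)^p$ in $A'$. By Lemma~\ref{lem:steinberg}, $\{u,w\}$ is
divisible by $p$ in $K_2(\Frac(A'))$.

The series $\Phi(x)-y^p$ and its two partial derivatives vanish in
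$S':=W\llbracket x,y\rrbracket/(p,x,y^p)=(W/p)[y]/(y^p)$. As in
Section~\ref{sec:ring}, we obtain two derivations $A'\to S'$, and the
resulting map $J\colon K_2(A')\to S'$ sends $\{u,w\}$ to
$y^{p-1}/(uw)\ne0$. Since $pS'=0$, we have $\{u,w\}\notin pK_2(A')$, and
\eqref{eq:coefficients} finishes the proof.
\end{proof}

These examples lie in degree two for every odd $p$. They differ from the
examples in degree $p-1$ proposed in \cite[Rem.~5.2]{Feld}, about which we
make no claim for $p\ge5$.

\end{document}
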